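\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,theorem,hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pb}[thm]{Problem}
{\theorembodyfont{\rmfamily}\newtheorem{rmk}[thm]{Remark}}
{\theorembodyfont{\rmfamily}\newtheorem{ex}[thm]{Example}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\tr}{\operatorname{tr}}
\newenvironment{pf}{\noindent{\bfseries Proof:}}{\hfill$\Box$\medskip}

\begin{document}

\title{\textbf{Finiteness of Hodge subvarieties in the moduli of local systems on smooth varieties}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a non-abelian analogue of the theorem of de Franchis. Symplectic leaves of moduli of local systems with finite monodromy at infinity restrict, on a curve, to $\CC^*$-invariant hyperk\"ahler subvarieties of Hitchin's moduli space. We show that on a given curve and in a given rank all such subvarieties have Hitchin images of bounded degree, and that those with no isotrivial abelian factor have bounded degree themselves. The bounds are locally uniform in the curve. As a consequence, the curves carrying an extra subvariety of the latter kind are nowhere dense in moduli.
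\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Pantev and To\"en \cite{pt} constructed a shifted Poisson structure on the moduli of local systems on a smooth complex variety $X$, and obtained symplectic leaves by prescribing the monodromy at infinity. This raises the question of which varieties occur as such leaves when $\dim X>1$.

The question can be brought down to dimension one. Suppose that the prescribed monodromies have finite order. Pulling back to a suitable projective curve $C$ maps the leaf, with finite fibers, to the moduli space $M$ of rank $r$ local systems on $C$. The components of the image are complex subvarieties for both the Betti and the Dolbeault structures, and are stable under scaling of the Higgs field. We call subvarieties with these properties \emph{Hodge subvarieties}. They are the non-abelian counterparts of sub-Hodge structures of $H^1(C)$. Cohomology jump loci give further examples, and in the language of \cite{kw} all of them are supports of $(B,B,B)$-branes.

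A fixed curve maps to varieties of arbitrarily large dimension and degree, so there is no evident bound on the complexity of the resulting subvarieties of $M$. In rank one there is in fact no bound. There the Hodge subvarieties correspond to translates of abelian subvarieties of the Jacobian \cite{si93}. These can have unbounded degree, and in genus two the curves which carry a non-trivial one are dense in moduli. We show that in every rank both phenomena require an abelian factor.

For a Hodge subvariety $Z$, let $\pi(Z)$ be the fundamental group of the smooth locus of its normalization. Let $h$ be the Hitchin map.

\begin{introthm}{(see Proposition~\ref{pi1} and Theorem~\ref{main})}\label{ti}
Let $\{C_s\}_{s\in S}$ be a smooth projective family of curves of genus at least two, and let $M_s$ be the moduli space of rank $r$ local systems on $C_s$, with its Dolbeault structure.
\begin{enumerate}
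\item For every Hodge subvariety $Z\subset M_s$ the group $\pi(Z)$ is virtually abelian. It is finite unless the Hitchin fibration of $Z$ has an isotrivial factor.
\item The degrees of the images $h(Z)$ of all Hodge subvarieties $Z\subset M_s$ are bounded, locally uniformly in $s$.
\item The degrees of all Hodge subvarieties $Z\subset M_s$ with $\pi(Z)$ finite are bounded, locally uniformly in $s$. For fixed $s$ they lie in finitely many real analytic families of Hodge subvarieties.
\item For $s$ outside a closed nowhere dense subanalytic subset of $S$, every Hodge subvariety of $M_s$ with $\pi(Z)$ finite deforms to all nearby fibers.
\end{enumerate}
\end{introthm}

Both $M_s$ and $Z$ may be singular, and the general point of $Z$ may be reducible. For symplectic leaves, the theorem gives bounds which depend only on $C$ and $r$, and not on the variety $X$ or the monodromies (Corollary~\ref{leaves}).

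Some comments on the proof are in order. Hodge subvarieties are totally geodesic for Hitchin's metric. We show that this metric is subanalytic up to the singularities of $M$. Hence the totally geodesic hyperk\"ahler \emph{germs}, algebraic or not, form finitely many connected analytic families. This alone bounds nothing, since a connected family of linear germs in a torus can contain subtori of every degree. The main step is to show that if one member of a family is a Hodge subvariety with finite $\pi(Z)$, then all members are algebraic of bounded degree. Statement (2) follows from the same argument once we know that $\pi(Z)$ comes, up to finite index, from a fiber of $h$.

We know of no earlier finiteness theorem for Hodge subvarieties in rank $r\geq 2$. The closest works are Simpson's classification in rank one \cite{si93}, the theory of absolute sets of Budur and Wang \cite{bw}, and Verbitsky's study of trianalytic subvarieties of compact hyperk\"ahler manifolds \cite{ve}. Loci of curves carrying extra non-abelian Hodge cycles are discussed in \cite{inv}. Our statement is modeled on the finiteness theorems for strongly special subvarieties \cite{cu} and for affine invariant manifolds \cite{efw}. The use of the analytic set of all totally geodesic germs is borrowed from Filip, Fisher and Lowe \cite{ffl}, who treat hypersurfaces in negative curvature. The main step is a singular, non-compact relative of global Reeb stability for holomorphic foliations \cite{pe}. It relies on Siegel's method of counting sections, in the spirit of \cite{bo}. Section~\ref{sec2} parallels known results on compact Lagrangian fibrations, see \cite{hm}.

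We do not obtain a complete classification. When $\pi(Z)$ is infinite we bound only $h(Z)$, and we do not treat leaves with infinite monodromy at infinity.

The paper is arranged as follows. Section~\ref{sec1} introduces Hodge subvarieties and the examples. Section~\ref{sec2} studies their Hitchin fibrations. Section~\ref{sec3} constructs the space of germs, and section~\ref{sec4} proves the finiteness theorem. Section~\ref{sec5} states what remains open.

\subsection*{Notation and conventions}
\addcontentsline{toc}{subsection}{Notation and conventions}

\begin{description}
\item[$S$] - a smooth complex variety, the base of the family $\{C_s\}$.
\item[$M\to S$] - the relative moduli space of semistable Higgs bundles $(E,\phi)$ of rank $r$ and degree $0$. All moduli spaces are taken reduced.
\item[$M_B$] - the $GL_r$-character variety of a fiber $C_s$.
\item[$I$, $J$] - the Dolbeault and the Betti complex structures. Algebraic notions and dimensions refer to $I$ unless we say otherwise.
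\item[$\xi$] - the vector field generating the action $\phi\mapsto e^{i\theta}\phi$.
\item[definable] - definable in the o-minimal structure $\mathbb{R}_{an}$, that is, globally subanalytic \cite{dm}.
\end{description}

\section{Hodge subvarieties of the moduli of local systems}\label{sec1}

In this section we recall the facts about Hitchin's moduli space that we use, and explain how symplectic leaves give rise to Hodge subvarieties.

\subsection{The moduli space and its strata}

The group $\CC^*$ acts on $M$ by scaling $\phi$. Put $h(E,\phi)=(\tr\phi,\dots,\tr\phi^r)$. Our statements are local on $S$, so we may trivialize the spaces of pluricanonical forms and regard $h$ as an equivariant map $M\to\CC^N$, with weights in $\{1,\dots,r\}$ on the target. The map $M\to\CC^N\times S$ is proper \cite{si94}. We may also fix a locally closed embedding $M\subset\PP(V)\times S$ which is equivariant for a linear action on $V$. The \emph{degree} of a subvariety of $M_s$ or $\CC^N$ is that of its closure in $\PP(V)$ or $\PP^N$. We give $\CC^N$ a Hermitian norm for which the weight spaces are orthogonal, so that $\|h(tx)\|\leq|t|\,\|h(x)\|$ for $|t|\leq1$.

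We use the following standard results.
\begin{enumerate}
\item[(H1)] Harmonic metrics give a homeomorphism $M_s\simeq M_B$ compatible with direct sums \cite{hi,si94}. On the stable locus it is a real analytic isomorphism, jointly in $s$ by the implicit function theorem.
\item[(H2)] The stable locus is smooth, and its $L^2$ metric $g$ is hyperk\"ahler for $I$ and $J$. The $I$-holomorphic symplectic form satisfies $t^*\Omega=t\Omega$. The field $\xi$ is Hamiltonian for the K\"ahler form of $I$, with Hamiltonian a multiple of $\|\phi\|^2_{L^2}$ \cite{hi,fu}.
\item[(H3)] Fix a metric on $C_s$. If the eigenvalues of $\phi$ have norm at most $\nu$ everywhere, then $\sup|\phi|\leq c(1+\nu)$ for the harmonic metric, with $c$ independent of $(E,\phi)$ (\cite[Lemma 2.7]{si92}, \cite[\S2]{mo}). The solutions of Hitchin's equations with $h$ bounded and $s$ in a compact set are relatively compact modulo unitary gauge transformations \cite{hi,si94}.
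\item[(H4)] The intersection of $h^{-1}(0)$ with the stable locus is isotropic for $\Omega$ \cite{la}. Hence so are all its subvarieties.
\end{enumerate}

A point of $M_s$ is a sum $\bigoplus E_i^{\oplus m_i}$ of pairwise distinct stable Higgs bundles. Its \emph{type} $\tau$ is the unordered list of the pairs $(\operatorname{rk}E_i,m_i)$. There are finitely many types. Let $M^\tau\to S$ be the space of tuples $(E_i)$ of type $\tau$, divided by the free action of the group permuting equal pairs. Its fibers $M^\tau_s$ are smooth and hyperk\"ahler for the metric $\sum m_ig_i$, and (H2)--(H4) hold for them. The Betti form $M_B^\tau$ is a smooth algebraic variety. The direct sum maps are finite, so $M^\tau_s$ maps finitely and bijectively onto the locally closed set of points of type $\tau$. We identify the two as topological spaces.

Let $Z\subset M_s$ be an irreducible closed subvariety, and let $\tau$ be the type of its general point. We write $Z^\circ\subset M^\tau_s$ for the smooth locus of $Z\cap M_s^\tau$. It is connected, and it is the normalization of a Zariski open subset of $Z$. We also view it as an open subset of the normalization $Z^\nu$.

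\subsection{Hodge subvarieties}

\begin{df}
A \emph{\bfseries Hodge subvariety} of $M_s$ is an irreducible closed $\CC^*$-stable subvariety whose image in $M_B$ is a complex analytic subset.
\end{df}

\begin{lem}\label{basic}
\begin{enumerate}
\item An irreducible closed $\CC^*$-stable subvariety $Z$ is Hodge if and only if $J$ preserves the tangent spaces of $Z^\circ$ on a non-empty open subset. In this case $Z^\circ$ is a totally geodesic hyperk\"ahler submanifold of $M_s^\tau$, and $\dim Z$ is even.
\item If a closed $\CC^*$-stable algebraic subset of $M_s$ is analytic in $M_B$, then its irreducible components are Hodge.
\item If $Z$ is Hodge, so are the irreducible components of $Z-Z^\circ$. In particular they have codimension at least two, and $\pi(Z)=\pi_1(Z^\circ)$.
\end{enumerate}
\end{lem}

\begin{pf}
A complex analytic subset of a complex manifold is smooth at a point exactly when it is a real analytic submanifold there. So if a subset of $M_s^\tau$ is analytic for both $I$ and $J$, its two singular loci agree and its tangent spaces at smooth points are quaternionic. This gives the direct implication in (1). The second fundamental form of a quaternionic submanifold is bilinear for the anticommuting structures $I$ and $J$, hence zero.

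For the converse, $Z^\circ$ is $J$-complex everywhere by analytic continuation. Its image is therefore analytic in the complement of $Z-Z^\circ$ in $M_B$. The closed set $Z-Z^\circ$ is a finite union of real analytic images of manifolds of real dimension at most $2\dim Z-2$. By Shiffman's theorem \cite{sh}, an analytic set of pure dimension $n$ extends across a closed set of zero Hausdorff $(2n-1)$-measure. Thus $Z$ is analytic in $M_B$.

Statement (2) follows from the first paragraph and (1). For (3), note that $Z-Z^\circ$ is the union of the singular locus of $Z\cap M^\tau_s$ and of the sets $Z\cap M_s^{\tau'}$ for $\tau'\neq\tau$. Each of these is $\CC^*$-stable and analytic for $I$ and $J$ in its stratum. So (1) applies to the closures of their components.
\end{pf}

\subsection{Symplectic leaves and jump loci}

\begin{ex}\label{exleaf}
Let $X$ be the complement of a simple normal crossing divisor $\bigcup D_i$ in a smooth projective variety. Let $G\subset GL_r$ be reductive, and let $\lambda_i\in G$ have finite order. Such elements are semisimple, so the strictness condition of \cite{pt} holds for commuting pairs of them. Let $\mathfrak{X}$ be the root stack whose index along $D_i$ is the order of $\lambda_i$. Representations of finite groups are rigid, so the coarse moduli space of the leaf $Loc_G(X,\{\lambda_i\})$ is a union of connected components of the $G$-character variety of $\mathfrak{X}$.

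Let $f:C\to\mathfrak{X}$ be a map from a smooth projective curve such that the image of $\pi_1(C)$ has finite index. For instance, take a general complete intersection curve in a Kawamata cover. Pull-back by $f$ is a finite map from the leaf to $M_B$, so its image is closed and Betti algebraic. The non-abelian Hodge correspondence holds on $\mathfrak{X}$ and commutes with pull-back \cite{si11}. Thus the image is also Dolbeault algebraic and $\CC^*$-stable. By Lemma~\ref{basic} its irreducible components are Hodge subvarieties.
\end{ex}

\begin{ex}\label{exjump}
Let $p:Y\to C$ be a map from a smooth projective variety, and let $W$ be a polarizable complex variation of Hodge structure on $Y$. Consider the semisimple $\rho$ with $\dim H^i(Y,p^*\rho\otimes W)\geq k$. By the comparison of Betti and Dolbeault cohomology \cite{si92}, this locus is closed and algebraic for both structures, and it is $\CC^*$-stable. Its components are Hodge subvarieties.
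\end{ex}

\section{The Hitchin fibration of a Hodge subvariety}\label{sec2}

Functions which Poisson commute need not commute after restriction to a symplectic submanifold. For Hodge subvarieties we obtain commutativity from a growth estimate.

\begin{prop}\label{fib}
Let $Z$ be a Hodge subvariety of dimension $2m$. Then $h(Z)$ and $Z\cap h^{-1}(0)$ have dimension $m$. The general fiber of $h|_Z$ lies in $Z^\circ$, and its connected components are compact complex tori.
\end{prop}

\begin{pf}
We use induction on $m$. By Lemma~\ref{basic}(3), the sets $h(Z-Z^\circ)$ and $(Z-Z^\circ)\cap h^{-1}(0)$ have dimension at most $m-1$. By (H4), $Z^\circ\cap h^{-1}(0)$ is isotropic in the symplectic manifold $Z^\circ$. So $Z\cap h^{-1}(0)$ has dimension at most $m$. It is non-empty because $h(Z)$ is closed and $\CC^*$-stable. Therefore $\dim h(Z)\geq m$.

Let $f$ be a coordinate of $h$ of weight $j$. It is a linear form in $\tr\phi^j$, and the derivative of $\tr\phi^j$ is $j\tr(\phi^{j-1}\dot\phi)$. A tangent vector has a representative whose component $\dot\phi$ has $L^2$ norm bounded by a constant times the length of the vector. Hence (H3) gives, for fixed $x\in Z^\circ$,
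$$
|df|(tx)=O(t^{j-1}),\qquad t\to+\infty .
$$
Let $f'$ be a second coordinate, of weight $j'$, and form the Poisson bracket on $Z^\circ$. The Poisson bivector of a hyperk\"ahler manifold has constant norm, so $\{f,f'\}(tx)=O(t^{j+j'-2})$. But $\Omega$ has weight one, so
$$
\{f,f'\}(tx)=t^{j+j'-1}\{f,f'\}(x).
$$
Thus the bracket vanishes. It follows that $dh$ has rank at most $m$ on $Z^\circ$. So $\dim h(Z)=m$, and $Z\cap h^{-1}(0)$ has dimension exactly $m$.

A general fiber misses $Z-Z^\circ$, whose image has dimension less than $m$. It is then a compact $m$-dimensional manifold with $m$ commuting, pointwise independent holomorphic vector fields. Its components are tori.
\end{pf}

Let $Z^\nu\to B\to h(Z)$ be the Stein factorization. Let $B^\circ$ be the largest smooth open subset of $B$ over which $Z^\nu\to B$ is smooth with fibers in $Z^\circ$. It is $\CC^*$-stable. Let $A$ be the fiber over a point of $B^\circ$. We say that $Z$ has an \emph{\bfseries isotrivial factor} if the representation $H_1(A,\mathbb{Q})$ of $\pi_1(B^\circ)$ has a non-zero quotient with finite monodromy.

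\begin{prop}\label{pi1}
The image $\Lambda$ of $\pi_1(A)$ in $\pi(Z)$ is a normal subgroup of finite index. In particular $\pi(Z)$ is virtually abelian, and it is finite if $Z$ has no isotrivial factor.
\end{prop}

\begin{pf}
The preimage of $B^\circ$ is Zariski open in $Z^\circ$, so its fundamental group surjects onto $\pi(Z)$. By the homotopy sequence of the fibration, $\Lambda$ is normal and we get a surjection
\begin{equation}\label{surj}
\pi_1(B^\circ)\longrightarrow\pi(Z)/\Lambda .
\end{equation}
The ring $\OO(B)$ is a non-negatively graded normal domain with degree zero part $\CC$. So the preimage of $0$ in $B$ is a single point, with a basis of connected neighborhoods $B_\epsilon=\{\|h\|<\epsilon\}$. Scaling shows that $B^\circ\cap B_\epsilon\to B^\circ$ is a homotopy equivalence.

By Proposition~\ref{fib}, applied to $Z$ and to the components of $Z-Z^\circ$, there is a point $x\in Z^\circ\cap h^{-1}(0)$. Choose a holomorphic ball $D\subset Z^\circ$ of dimension $m$ which meets $h^{-1}(0)$ only at $x$. For small $\epsilon$, some neighborhood of $x$ in $D$ is finite over $B_\epsilon$. It surjects onto $B_\epsilon$, which is normal, connected and of dimension $m$. Away from a proper analytic subset this map is a finite covering. So the elements of a finite index subgroup of $\pi_1(B^\circ)$ are represented by images of loops in $D$. These loops are contractible in $Z^\circ$. Hence \eqref{surj} kills a subgroup of finite index, and $\pi(Z)/\Lambda$ is finite.

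Finally, $\Lambda\otimes\mathbb{Q}$ is a quotient of $H_1(A,\mathbb{Q})$ on which $\pi_1(B^\circ)$ acts through the finite group $\pi(Z)/\Lambda$. It is non-zero if $\pi(Z)$ is infinite.
\end{pf}

\section{The space of hyperk\"ahler germs}\label{sec3}

In this section we fix a type $\tau$ and an open ball $\Delta$, relatively compact in a coordinate chart of $S$. We trivialize the family of curves real analytically near $\overline\Delta$. Thus $C_s$ is a fixed surface with a Hodge operator $*_s$ depending analytically on $s$. By (H1), $M^\tau|_\Delta$ is the semialgebraic analytic manifold $\Delta\times M_B^\tau$. Put
$$
U=\{x\in M^\tau|_\Delta\ :\ \|h(x)\|<1\}.
$$

\subsection{Definability of the metric}

The fibers of $U\to\Delta$ are incomplete, and their curvature can be unbounded near the smaller strata. The next statement is our substitute for compactness.

\begin{prop}\label{defin}
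The set $U$ is definable. The map $h$, and the tensors $g$, $I$, $J$, $\xi$ along the fibers of $U\to\Delta$, are definable and real analytic.
\end{prop}

\begin{pf}
Only definability needs proof. A bound on $h$ bounds the eigenvalues of the Higgs field of each stable summand. By the construction of $M^\tau$, it is therefore enough to treat the stable locus in each rank, over a region $\|h\|\leq R$.

Write a connection on the trivial Hermitian bundle as $\mathsf{D}=\nabla+\psi$, with $\nabla$ unitary and $\psi$ self-adjoint. Hitchin's equations for $(s,\mathsf{D})$ are
$$
\mathsf{D}^2=0,\qquad \nabla(*_s\psi)=0,
$$
and $\phi=\psi^{1,0}$. Fix a solution, which may be reducible, and work in Sobolev spaces of high order. Every nearby solution is gauge equivalent to a nearby one in Coulomb gauge. The equations together with the gauge condition are elliptic, and define a real analytic Fredholm map. By the analytic implicit function theorem, its zero set is locally an analytic subset of a finite dimensional analytic submanifold.

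By the compactness in (H3), we obtain finitely many compact semianalytic sets $T$ with the following properties. Each carries a family of solutions $(s_t,\mathsf{D}_t)$, given by a map which is analytic in a neighborhood of $T$. Every solution with $s\in\overline\Delta$ and $\|h\|\leq R$ is gauge equivalent to a member of one of these families.

Embed $M_B$ in an affine space by finitely many traces of holonomies. These traces, the map $h$ and the function $\|\phi\|^2_{L^2}$ are analytic in $t$. So the region $\|h\|\leq R$ is definable, and so are $h$ and $\|\phi\|^2_{L^2}$ on it.

At a stable point the tangent space is the kernel of the elliptic operator
$$
\mathcal{D}_t(a)=\big(\mathsf{D}_ta,\ (\nabla_t-\psi_t)(*_{s_t}a)\big)
$$
on endomorphism valued one-forms. This is an analytic family of Fredholm operators near all of $T$, including the reducible points. If the sets $T$ are chosen small enough, there is an analytic family of linear injections $\iota_t$ from a fixed $\CC^e$ to the space of one-forms whose images contain $\ker\mathcal{D}_t$.

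The metric is the $L^2$ product, and $I$, $J$ are induced by pointwise real linear operators on one-forms which are analytic in $s$. Consider, for $c,c'\in\CC^e$, the functions
$$
\|\mathcal{D}_t\iota_tc\|^2,\qquad \|\iota_tc\|^2,\qquad \|I\iota_tc-\iota_tc'\|^2,\qquad\|J\iota_tc-\iota_tc'\|^2,
$$
and the derivatives of the trace coordinates in the direction $\iota_tc$. All are real polynomials in $c,c'$ with coefficients analytic near $T$. The graphs of $g$, $I$ and $J$ over the stable locus are therefore projections of definable sets. Lastly, $\xi$ is definable by (H2).
\end{pf}

\subsection{Admissible germs}

Fix $m$. Let $Gr\to U$ be the bundle of real $4m$-planes tangent to the fibers of $U\to\Delta$. For $y=(x,L)\in Gr$, let $L_y$ be the germ at $x$ of $\exp_x(L)$. Here and below, Riemannian notions are taken along the fibers.

\begin{df}
A point $y\in Gr$ is \emph{\bfseries admissible} if $L$ is quaternionic, $L_y$ is totally geodesic, $\xi$ is tangent to $L_y$, and $dh$ has complex rank at most $m$ along $L_y$. We write $\GG\subset Gr$ for the set of admissible points.
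\end{df}

The \emph{Gauss lift} of a submanifold is the set of its tangent planes. If $y$ is admissible, then $L_y$ is a hyperk\"ahler germ whose Gauss lift lies in $\GG$.

\begin{prop}\label{pieces}
The set $\GG$ is a finite disjoint union of connected definable analytic submanifolds $\PC$, each analytically foliated by the Gauss lifts of the germs $L_y$. If $Z\subset M_s$ is a Hodge subvariety of dimension $2m$ and generic type $\tau$, with $s\in\Delta$, then the Gauss lift of $Z^\circ\cap U$ is a non-empty open subset of a leaf of one of them.
\end{prop}

We call the submanifolds $\PC$ the \emph{\bfseries pieces} of $\GG$.

\medskip

\begin{pf}
Pull back $g$, $\xi$ and $h$ by $\exp_x$. The Taylor coefficients at the origin are universal polynomials in the covariant derivatives at $x$ of the curvature, of $\xi$ and of $h$. By Proposition~\ref{defin} they are definable analytic tensors.

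In these coordinates, the last three conditions of admissibility say that for all small $z\in L$:
\begin{itemize}
\item the Christoffel symbol $\Gamma_z$ maps $L\times L$ to $L$;
\item $\xi(z)\in L$;
\item all forms $dh_{i_0}\wedge\dots\wedge dh_{i_m}$ at $z$ vanish on $L$.
\end{itemize}
Expand in $z$ and take squared norms. This exhibits $\GG$ as the common zero set of countably many definable analytic functions on $Gr$.

Such a zero set is closed, and it meets every definable set in a definable set. To see the latter, decompose the given set into connected analytic cells. On each cell, either all the functions vanish, or one of them cuts out a definable subset of smaller dimension, and we conclude by induction.

Put $\GG_0=\GG$, and let $\GG_{i+1}$ be the set of points where $\GG_i$ is not an analytic submanifold of dimension $\dim\GG_i$. By Tamm's theorem \cite[\S7]{bm}, $\GG_{i+1}$ is definable, and it has smaller dimension. The pieces are the connected components of the sets $\GG_i-\GG_{i+1}$. They are finite in number.

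Choose a local analytic frame of the tautological bundle on $Gr$, and let $X_1,\dots,X_{4m}$ be its horizontal lifts for the Levi-Civita connection. They span the tangent spaces of the Gauss lift of any totally geodesic submanifold of real dimension $4m$. Hence their local flows preserve the closed set $\GG$. These flows are analytic diffeomorphisms of $Gr$, so they preserve each $\GG_i$ and each piece. The $X_j$ thus span an analytic distribution on each piece, with an integral manifold through every point. This is the foliation.

Finally, scaling shows that $Z^\circ\cap U\to Z^\circ$ is a homotopy equivalence. In particular $Z^\circ\cap U$ is non-empty and connected. Its Gauss lift lies in $\GG$ by Lemma~\ref{basic} and Proposition~\ref{fib}, and the flows are locally transitive on it.
\end{pf}

\section{The finiteness theorem}\label{sec4}

We now bound the Hilbert functions of all germs in a piece in terms of a single Hodge subvariety belonging to it.

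\subsection{Counting sections}

The following is Siegel's argument, with homogeneity in place of compactness.

\begin{lem}\label{siegel}
Let $Y$ be a normal irreducible variety of dimension $n$ with a $\CC^*$-action and an equivariant line bundle $\mathcal{L}$. Let $h:Y\to\CC^N$ be a proper map, equivariant for a diagonal action with positive weights. Fix $c>0$. Let $\mathcal{V}_k$ be the span of the holomorphic sections of $\mathcal{L}^k$ on $\{\|h\|<1\}$ which are homogeneous of some weight $w$ with $|w|\leq ck$. Then $\dim\mathcal{V}_k=O(k^n)$.
\end{lem}

\begin{pf}
Choose an $S^1$-invariant metric on $\mathcal{L}$. Let $K'=\{\|h\|\leq1/2\}$, and let $K$ be its image under $1/2\in\CC^*$. These are compact $S^1$-stable sets, and $K$ lies in the interior of $K'$.

A homogeneous $\sigma\in\mathcal{V}_k$ satisfies $\sup_{K'}|\sigma|\leq e^{c_1k}\sup_K|\sigma|$. The homogeneous components of an arbitrary $\sigma\in\mathcal{V}_k$ are obtained by averaging over $S^1$, and there are at most $2ck+1$ of them. So
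$$
\sup_{K'}|\sigma|\leq e^{c_2k}\sup_K|\sigma|\qquad\text{for all }\sigma\in\mathcal{V}_k .
$$
On a resolution of $Y$, cover the preimage of $K$ by finitely many coordinate balls whose closed doubles lie over $K'$ and in trivializing open sets for $\mathcal{L}$. If $\sigma$ vanishes to order $\ell$ at all the centers, the Schwarz lemma gives
$$
\sup_K|\sigma|\leq2^{-\ell}e^{c_3k}\sup_{K'}|\sigma| .
$$
For $\ell\log2>(c_2+c_3)k$ this forces $\sigma=0$. Thus $\mathcal{V}_k$ embeds in a space of jets of dimension $O(k^n)$.
\end{pf}

\subsection{Hilbert functions along a piece}

For $y\in\GG$, let $H_y(k)$ be the dimension of the space of restrictions to $L_y$ of forms of degree $k$ on $\PP(V)$. Let $H'_y(k)$ be the dimension of the space of restrictions to $L_y$ of the functions $P\circ h$, with $P$ a polynomial of degree at most $k$. These are the Hilbert functions of the Zariski closures of $L_y$ and $h(L_y)$.

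\begin{prop}\label{hilb}
Let $\PC$ be a piece containing the Gauss lift of $Z^\circ\cap U$, for some Hodge subvariety $Z$ of dimension $2m$.
\begin{enumerate}
\item If $\pi(Z)$ is finite, then $\max_{y\in\PC}H_y(k)=O(k^{2m})$.
\item In all cases, $\max_{y\in\PC}H'_y(k)=O(k^m)$.
\end{enumerate}
\end{prop}

\begin{pf}
(1) The weights $w$ occurring in forms of degree $k$ satisfy $|w|\leq ck$ for a fixed $c$. Fix $k$ and $w$. Let $a=a(k,w)$ be the largest dimension, for $y\in\PC$, of the space of restrictions to $L_y$ of forms of degree $k$ and weight $w$. We will construct $a$ linearly independent holomorphic sections of $\OO(k)$, of weight $w$, on the universal cover of $Z^\circ\cap U$.

In a foliation chart, the dimension in question is the rank of the matrix of Taylor coefficients along the leaves. The entries of this matrix are analytic. Since $\PC$ is connected, the value $a$ is attained on a dense open subset. Take a chart at a point of the Gauss lift of $Z^\circ\cap U$, and a line segment in a transversal from this point to a point where the value is $a$. We get an analytic family of plaques $L_\epsilon$, with $\epsilon$ real and $L_0\subset Z^\circ$. We also get forms $P_1,\dots,P_a$ of weight $w$ which are independent on $L_\epsilon$ for small $\epsilon\neq0$.

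Write their restrictions, in a trivialization of $\OO(k)$, as analytic functions $u_i(z,\epsilon)$, where $z$ is a real coordinate system on the plaques. Some $a\times a$ minor $\delta(\epsilon)$ of the matrix of Taylor coefficients in $z$ is not identically zero. Suppose there is a relation $\sum b_iu_i(z,0)=0$, say with $b_1\neq0$. Replace $u_1$ by $\epsilon^{-1}\sum b_iu_i$. This function is still analytic, and the order of $\delta$ at $0$ drops by one. So the process terminates. We arrive at forms $P_{1,\epsilon},\dots,P_{a,\epsilon}$ of weight $w$, with coefficients in $\CC[\epsilon^{-1}]$, whose restrictions to $L_\epsilon$ are analytic at $\epsilon=0$ and have linearly independent values $\sigma_1,\dots,\sigma_a$ there.

Each plaque is an $I$-complex submanifold tangent to $\xi$. The restrictions of the $P_{i,\epsilon}$ therefore satisfy the Cauchy--Riemann equations and the differential equation expressing that they have weight $w$. Both pass to the limit, so the $\sigma_i$ are holomorphic of weight $w$.

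Now take any path in $Z^\circ\cap U$ starting in $L_0$, and cover its Gauss lift by finitely many foliation charts. For small $\epsilon$, the family $L_\epsilon$ continues through these charts. The forms $P_{i,\epsilon}$ are defined on all of $\PP(V)$, so in each chart their restrictions are meromorphic in $\epsilon$. The polar coefficients vanish on an open part of the overlap with the preceding chart, hence on the whole plaque. Thus $\sigma_i$ continues analytically along the path. By the monodromy theorem it defines a section on the universal cover, as claimed.

Assume that $\pi(Z)$ is finite. Let $\widetilde Z$ be the normalization of $Z$ in the universal cover of $Z^\circ$. The action of $\CC^*$ lifts to $\widetilde Z$ after composing with an isogeny $t\mapsto t^e$. By Lemma~\ref{basic}(3) and normality, our sections extend to $\{\|h\|<1\}\subset\widetilde Z$. Sections of different weights are independent. Lemma~\ref{siegel} gives
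$$
\max_{y\in\PC}H_y(k)\leq\sum_wa(k,w)=O(k^{2m}).
$$

(2) Apply the same construction to the functions $P\circ h$, whose weights lie in $[0,rk]$. It yields homogeneous holomorphic functions $\sigma_i$ on the universal cover of $Z^\circ\cap U$. By admissibility, on every plaque we have
$$
d(P_{i,\epsilon}\circ h)\wedge dh_{j_1}\wedge\dots\wedge dh_{j_m}=0
$$
for all $j_1,\dots,j_m$. The same identities hold for $\sigma_i$. Since $dh$ has generic rank $m$ on $Z^\circ$, the function $\sigma_i$ is locally constant along the general fibers of $h$.

Take a small ball in $B^\circ\cap\{\|h\|<1\}$. A connected component of its preimage in the universal cover has stabilizer $\Lambda$, and it has connected fibers over the ball. So $\sigma_i$ is $\Lambda$-invariant on this open set, and hence everywhere. By Proposition~\ref{pi1}, $\Lambda$ defines a finite cover of $Z^\circ$. Let $\widetilde Z$ now be the normalization of $Z$ in this cover. As before, $\sigma_i$ extends to $\{\|h\|<1\}\subset\widetilde Z$. It then descends to the Stein factorization of $\widetilde Z\to h(Z)$, which has dimension $m$. We conclude by Lemma~\ref{siegel} for this variety and the trivial line bundle.
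\end{pf}

\subsection{The main statement}

By a \emph{real analytic family} of Hodge subvarieties we mean the collection of Zariski closures of a connected real analytic family of smooth germs, each germ being open in a Hodge subvariety. We can now state and prove our main result.

\begin{thm}\label{main}
Let $\Delta\subset S$ be a ball as in section~\ref{sec3}. There is a constant $d$ such that the following hold for all $s\in\Delta$.
\begin{enumerate}
\item Every Hodge subvariety $Z\subset M_s$ satisfies $\deg h(Z)\leq d$.
\item Every Hodge subvariety $Z\subset M_s$ with $\pi(Z)$ finite satisfies $\deg Z\leq d$.
\end{enumerate}
Moreover:
\begin{enumerate}
\setcounter{enumi}{2}
\item For fixed $s$, the Hodge subvarieties with $\pi(Z)$ finite belong to finitely many real analytic families of Hodge subvarieties of $M_s$. In particular only finitely many of them are rigid.
\item There is a closed nowhere dense subanalytic set $\Sigma\subset S$ such that, for $s\notin\Sigma$, every Hodge subvariety $Z\subset M_s$ with $\pi(Z)$ finite extends to a real analytic family of Hodge subvarieties $Z_{s'}\subset M_{s'}$ indexed by a neighborhood of $s$.
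\end{enumerate}
\end{thm}

\begin{pf}
There are finitely many pairs $(\tau,m)$, hence finitely many pieces in all. By Proposition~\ref{pieces}, each Hodge subvariety belongs to one of them. From each piece containing a Hodge subvariety select one, with $\pi(Z)$ finite if possible. Call the piece \emph{algebraic} when this is possible. Let $c$ be a common bound for the constants implicit in Proposition~\ref{hilb} for the finitely many selected subvarieties.

Let $Z$ be any Hodge subvariety of dimension $2m$, and let $y$ be a point of its Gauss lift. Then $H'_y(k)\sim\deg h(Z)\,k^m/m!$, so $\deg h(Z)\leq m!\,c$. If $\pi(Z)$ is finite, its piece is algebraic. Since $H_y(k)\sim\deg Z\,k^{2m}/(2m)!$, we get $\deg Z\leq(2m)!\,c$. This proves (1) and (2).

Next let $y$ be any point of an algebraic piece, lying over $s$. The Zariski closure $Z_y$ of $L_y$ in $M_s$ is irreducible, and has dimension $2m$ by Proposition~\ref{hilb}(1). It is $\CC^*$-stable because $\xi$ is tangent to $L_y$. Its tangent spaces are quaternionic on a non-empty open set. By Lemma~\ref{basic}(1) it is a Hodge subvariety. So an algebraic piece parametrizes a real analytic family of Hodge subvarieties. Taking $S$ to be a point gives (3).

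For (4), consider the critical values of the maps $\PC\to\Delta$, for all algebraic pieces. They form a definable set, which has measure zero by Sard's theorem. Its closure in $S$ is therefore subanalytic and nowhere dense. Let $\Sigma$ be the union of these closures over a locally finite cover of $S$ by balls $\Delta$. If $s\notin\Sigma$ and $\pi(Z)$ is finite, then $\PC\to\Delta$ is a submersion along the Gauss lift of $Z$. Choose a local analytic section $s'\mapsto y(s')$ through a point of this lift, and put $Z_{s'}=Z_{y(s')}$.
\end{pf}

\begin{cor}\label{leaves}
Fix a smooth projective curve $C$ of genus at least two, and a rank $r$. Let $Z$ range over the irreducible components of the images of all leaves as in Example~\ref{exleaf}, for all $X$, $G\subset GL_r$, $\{\lambda_i\}$ and $f$, and over the components of all jump loci as in Example~\ref{exjump}. Then the varieties $h(Z)$ have bounded degree. Those $Z$ which have no isotrivial factor have bounded degree, and the corresponding pairs $(M_B,Z)$ fall into finitely many homeomorphism types.
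\end{cor}

\begin{pf}
The bounds follow from Theorem~\ref{main} and Proposition~\ref{pi1}. Subvarieties of bounded degree are parametrized by finitely many Chow varieties, so the last claim follows from semialgebraic triviality \cite{dm}.
\end{pf}

\begin{rmk}
The hypothesis on $\pi(Z)$ cannot be dropped from (2) or (4). Take $r=1$, so that $M_s=T^*\!\operatorname{Jac}(C_s)$. An elliptic curve $E\subset\operatorname{Jac}(C_s)$ gives a Hodge subvariety $Z\simeq T^*E$, with $\pi(Z)=\mathbb{Z}^2$. If the Jacobian is isogenous to the square of an elliptic curve, these subvarieties have unbounded degree. In genus two they exist on a dense set of curves, but not on a very general one. In agreement with (1), each $h(Z)$ is a line.
\end{rmk}

\section{Towards a classification}\label{sec5}

We end with two questions which the present method leaves open. The first concerns subvarieties with infinite fundamental group. Proposition~\ref{pi1} and Theorem~\ref{main}(1) suggest that they differ from the bounded ones only by a torus.

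\begin{pb}
Is every Hodge subvariety finitely covered by a hyperk\"ahler product $T\times Z_0$, where $T$ is flat and $\pi(Z_0)$ is finite? Are the factors $T$ subtori of the members of finitely many families of tori?
\end{pb}

A positive answer to the first part would, by Theorem~\ref{main}, bound the factors $Z_0$ for all Hodge subvarieties at once.

The second question concerns the directions transverse to the symplectic leaves. On a punctured curve one would like a bound which allows arbitrary monodromy at infinity and is uniform in its eigenvalues. The non-abelian Hodge theory of non-proper varieties (see \cite{ba}) provides a framework. The main missing ingredient is Proposition~\ref{defin} for varying parabolic weights. Similarly, an o-minimal description of the metric near the boundary of the moduli of curves would be needed to make the bounds of Theorem~\ref{main} uniform over all curves of a given genus.

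\end{document}
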